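# Anomalous exponent of the hopping conduction in a DC electric field for the disorder and polaron models in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the anomalous exponent $\alpha$ of nearest-neighbor hopping in a DC field, for a frozen exponential density of states of width $T_c$. First, we prove one formula for the displacement, valid in every dimension $d$ and for a class of rates that contains the Miller–Abrahams, energy-gap-law and Marcus rates. Then we evaluate it for these rates. Miller–Abrahams rates give $\alpha=\min(1,T/T_c)$ at every nonzero field. The value $2T/T_c$ found by Egami, Suzuki and Watanabe results from treating energy differences as independent. When large downhill hops are suppressed and $d\ge2$, transport is controlled by staircases of several sites, which gain one step at each temperature $T_c/n$. For the gap law, this gives an explicit exponent with infinitely many kinks. For Marcus rates, the displacement is $t\,e^{-\mathrm{const}\sqrt{\ln t}}$ in $d\ge2$ and $e^{\mathrm{const}\sqrt{\ln t}}$ in $d=1$, with explicit constants.

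## I. Introduction

A carrier driven through an amorphous semiconductor often advances as $t^\alpha$ with $\alpha<1$. The continuous-time random walk describes this behavior with $\alpha$ as an input [1]. The multiple trapping model gives $\alpha=T/T_c$ for an exponential density of states (DOS), but contains no spatial structure [2].

The two common microscopic descriptions are the disorder model, with Miller–Abrahams rates [3], and the polaron model, with Marcus rates [4]. Egami, Suzuki and Watanabe [5] studied the former in a DC field through an averaged waiting time. For a nearest-neighbor chain they obtained $\alpha=2T/T_c$ at long times, preceded in strong fields by a plateau at $T/T_c$. They left open both the exponent in higher dimensions and the exponent of the polaron model.

Rigorous results exist for related biased walks. Zindy treated the directed trap model on a line [6]. For independent random conductances, Berger and Salvi showed that the one-dimensional exponent is set by the heavier of the two tails of the conductance, at zero and at infinity [7]. In $d\ge2$ only the tail at infinity matters, as shown by Fribergh and by Fribergh and Kious [8]. The dominant traps in these works are single sites, or one or two bonds. These results do not cover hopping among random site energies, where adjacent conductances are dependent.

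In this paper we solve the problem with frozen site energies, in all dimensions and for both models. For $d\ge2$ the dominant trap is in general a cluster whose size depends on temperature. To our knowledge, the resulting formula and its transitions at $T_c/n$ are new.

Section II defines the model, states the result and evaluates it. Section III compares it with earlier work, and Sec. IV is a summary. The proofs are in the appendices.

## II. Theory

### A. Model

#### 1. Density of states

The sites $i$ form the lattice $\mathbb Z^d$, with spacing $a$. A force $F>0$ acts along the first axis, whose unit vector is $\mathbf e$. We write $x_i$ for the first coordinate of $i$ in units of $a$.

Let $u_i\ge0$ be the depth of site $i$ below the mobility edge, in units of $k_BT$. The depths are independent and fixed in time, with

$$
\mathbb P(u_i>z)=e^{-\mu z},\qquad \mu\equiv T/T_c . \tag{1}
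$$

Including the field, the depth is $U_i=u_i+fx_i$, where $f\equiv Fa/k_BT$.

#### 2. Hopping rate between two sites

A single carrier hops between nearest neighbors at the rate

$$
\nu_{ij}=K\,e^{-(U_i-U_j)^+}\,W(|U_i-U_j|),\qquad 0<W\le1, \tag{2}
$$

where $z^+=\max(z,0)$. These rates obey detailed balance with the weights $\pi_i=e^{U_i}$. The function $W(z)$ is the relative rate of a downhill hop that releases the energy $z$. We measure time in units of $1/K$.

We assume that there are constants $C_*$ and $p\ge1$, and a convex function $\Phi\ge0$ with $\Phi(0)=0$, such that

$$
C_*^{-1}e^{-\Phi(z+C_*)}\le W(z)\le C_*e^{-\Phi((z-C_*)^+)},\qquad \Phi(z)\le C_*(1+z)^p . \tag{3}
$$

The main examples are listed below.

| Rates | $W(z)$ | $\Phi(z)$ | $p$ |
|---|---|---|---|
| Miller–Abrahams [3] | $1$ | $0$ | 1 |
| Exponential energy-gap law [9] | $e^{-bz}$ | $bz$ | 1 |
| Marcus [4] | $e^{-(z-\lambda)^2/4\lambda}$ | $z^2/4\lambda$ | 2 |

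Here $b=k_BT/E_0$, where $E_0$ is the decay energy of the multiphonon rate, and $\lambda$ is the reorganization energy in units of $k_BT$.

#### 3. Waiting time

The waiting time at site $i$ is exponential with rate $\sum_j\nu_{ij}$. In Ref. [5] it is averaged as if the differences $u_i-u_j$ were independent Laplace variables. However, they all contain the same $u_i$. On a chain, for $z>0$,

$$
\mathbb P(u_i-u_{i-1}>z,\ u_i-u_{i+1}>z)=\tfrac13e^{-\mu z}, \tag{4}
$$

whereas independent differences give $\frac14e^{-2\mu z}$. This is the origin of the exponent $2T/T_c$.

We therefore work directly with the walk in a frozen sample. It starts at the origin. Its displacement along the force is $x(t)$, and $x^*(t)=\max_{s\le t}x(s)$. The symbols $\langle\cdot\rangle$ and $\mathbb P$ refer to both the hops and the disorder, and $\alpha=\lim_{t\to\infty}\ln\langle x(t)\rangle/\ln t$.

### B. Anomalous exponent in the DC electric field

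#### 1. General system

Put $L=\ln t$. Define $\Delta_1(L),\Delta_2(L),\dots\ge0$ successively by

$$
\Delta_1+\dots+\Delta_n+\Phi(\Delta_n)=L , \tag{5}
$$

and set

$$
Z_1(L)=(L-\mu\Delta_1)^+,\qquad Z_*(L)=\sum_{n\ge1}(1-n\mu)^+\Delta_n . \tag{6}
$$

The sum has $k\equiv\lceil T_c/T\rceil-1$ terms with positive coefficients. Let $Z=Z_1$ for $d=1$, and $Z=Z_*$ for $d\ge2$.

**Theorem.** *For every $d\ge1$, $T>0$ and $F>0$, and all rates satisfying Eqs. (2) and (3),*

$$
\ln\langle x(t)\rangle=L-Z(L)+O\big((\ln L)^p\big)\qquad(t\to\infty). \tag{7}
$$

*With probability one, the same formula holds for $\ln x(t)$ along a single trajectory in a single sample.*

The proof is in Appendix A. The formula can be understood as follows.

Consider a staircase of adjacent sites that rises from a deep bottom by steps $\delta_1,\delta_2,\dots$. Starting from the bottom, the carrier crosses step $n$ in a time $e^{\delta_1+\dots+\delta_n+\Phi(\delta_n)}$. Thus the $\Delta_n$ describe the deepest staircase that equilibrates within time $t$.

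Such a staircase has Boltzmann weight $e^{\sum\delta_n}$. Its concentration is $e^{-\mu\sum n\delta_n}$, because step $n$ lowers $n$ sites. The product of the two is the mean delay per lattice site, and step $n$ increases it only if $n<T_c/T$. This gives $Z_*$.

On a chain no site can be bypassed. The carrier then stops near the first site of depth $\Delta_1$, which gives $Z_1$.

#### 2. One-dimensional system

**Miller–Abrahams rates.** Here $\Delta_1=L$, so

$$
\alpha=\min(1,T/T_c)\qquad\text{for every }F>0. \tag{8}
$$

For strong fields we also have a bound that is uniform in time and field. It is proved in Appendix B.

**Proposition.** *Let $d=1$, $W=1$ and $\mu<1$. There is $c>0$, depending only on $\mu$, such that for all $f\ge1$ and $t\ge1$,*

$$
c\min(t,e^{\mu f}t^\mu)-1\le\langle x^*(t)\rangle\le8\min(t,e^{\mu f}t^\mu). \tag{9}
$$

A strong field therefore postpones dispersive transport until the time $\exp[Fa/k_B(T_c-T)]$. The exponent then falls from $1$ to $T/T_c$, and no second crossover follows.

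**Gap-law rates.** Here $\Delta_1=L/(1+b)$, so

$$
\alpha=\min\Big(1,\frac{\mu}{1+b}\Big). \tag{10}
$$

**Marcus rates.** Equation (5) gives $\Delta_n=\sqrt{4\lambda L}+O(1)$ for each fixed $n$. Hence $\alpha=0$ at every temperature, and

$$
\langle x(t)\rangle=\exp\Big[\frac{T}{T_c}\sqrt{4\lambda\ln t}+O\big((\ln\ln t)^2\big)\Big]. \tag{11}
$$

#### 3. Systems in two or more dimensions

**Miller–Abrahams rates.** Only $\Delta_1=L$ is nonzero, so Eq. (8) holds in every dimension.

**Gap-law rates.** With $\theta=b/(1+b)$, Eq. (5) gives $\Delta_n=(1-\theta)\theta^{n-1}L$. Therefore

$$
\alpha=1-(1-\theta)\sum_{n\ge1}\Big(1-\frac{nT}{T_c}\Big)^{+}\theta^{\,n-1}
=\mu(1+b)+\theta^k\big[1-\mu(k+1+b)\big]. \tag{12}
$$

The exponent is continuous in $T$. Its slope drops by $n(1-\theta)\theta^{n-1}/T_c$ as $T$ increases through $T_c/n$, for every $n\ge1$. The positions of these kinks do not depend on $b$, $F$ or $d$.

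For $T<T_c$ and $b>0$, suppressing downhill hops raises $\alpha$ above $T/T_c$ in $d\ge2$, but lowers it on a chain. For example, $T/T_c=0.3$ and $b=1$ give $\alpha=0.5375$ in $d\ge2$ and $\alpha=0.15$ in $d=1$.

**Marcus rates.** Now

$$
\langle x(t)\rangle=t\exp\Big[-\kappa\sqrt{4\lambda\ln t}+O\big((\ln\ln t)^2\big)\Big],\qquad
\kappa=k-\frac{k(k+1)}2\frac{T}{T_c}. \tag{13}
$$

Thus $\alpha=1$ at every temperature. For $T<T_c$ we have $\kappa>0$, so the drift velocity still vanishes. The coefficient $\kappa$ has a kink at each $T_c/n$.

More generally, $\Phi(z)/z\to\infty$ implies $\Delta_n=o(L)$. All such rates have $\alpha=1$ in $d\ge2$ and $\alpha=0$ in $d=1$.

## III. Discussion

For the model of Ref. [5], with energies attached to sites, Eqs. (8) and (9) show that the plateau at $T/T_c$ persists at all later times. This is the value expected from multiple trapping [2] and from Refs. [6, 7]. The new behavior is that of Eqs. (12) and (13).

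For $T_c/2\le T<T_c$, Eq. (12) reduces to $(\mu+b)/(1+b)$. This is also what multiple trapping gives with a capture rate proportional to $e^{-bu}$. Below $T_c/2$ that single-site calculation overestimates $\alpha$, because deep sites are filled mainly through rare neighbors of intermediate depth.

Some ingredients have precedents. Traps that are hard both to enter and to leave appear in the random conductance model [10]. Hunt has noted, for Gaussian disorder, that Marcus rates make a large energy step a barrier in both directions, which the carrier circumvents in $d>1$ [11]. In the proof, the use of bottleneck conductances follows Ref. [12]. The independence of depths that the carrier has not yet probed is a standard tool for trap models [13].

The results have the following limits.

- Equation (7) does not give an amplitude or a limit law. Its error term depends on $F$, and the case $F=0$ is not covered.
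- Hops are restricted to nearest neighbors. Long field-assisted hops, which underlie the effective temperature of Ref. [14], are not included.
- Equations (11) and (13) are long-time laws that require $\ln t\gg\lambda$. For large reorganization energies this may exceed experimental times.

## IV. Summary

We have determined the displacement of a hopping carrier in a frozen exponential band tail and a DC field, in any dimension. With nearest-neighbor hops, the long-time exponent does not depend on the field strength. It equals $\min(1,T/T_c)$ for Miller–Abrahams rates. When large downhill hops are suppressed and $d\ge2$, staircases of $\lceil T_c/T\rceil-1$ sites control the transport. They produce the exponent (12) for the gap law and the marginally dispersive law (13) for polarons.

## Appendix A: Derivation of Eq. (7)

### 1. Preliminaries

The positive constants $C,c$ depend on the model, but not on $t$ or the sample. We write $A\lesssim B$ if $A\le e^{C(\ln L)^p}B$ for large $t$. In particular, every power of $L$ is $\lesssim1$. An event is *negligible* if its probability is at most $e^{-cL^2}$.

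For a fixed sample and starting site $i$, we use $P_i$ and $E_i$. The hitting time of a set $B$ is $\tau_B$, and $J_s(i)$ is the time spent at $i$ up to time $s$. The cube of radius $r$ about $i$ is $\{j:|j-i|_\infty\le r\}$.

**Truncation.** The total hopping rate is at most $2d$. Outside a negligible event, the carrier thus makes at most $L^2$ hops in each unit interval up to time $2t$, and stays within distance $t^2$ of the origin. The presence of a depth above $L^2$ in that region is also negligible.

We may therefore replace every $u_i$ by $\min(u_i,L^2)$. This changes probabilities negligibly and, by the Cauchy–Schwarz inequality, changes mean displacements by $o(1)$. The depths remain independent, and now $\langle e^{\mu u_i}\rangle=1+\mu L^2$.

**Scales.** Put

$$
\ell=\lceil L^{2p+1}\rceil,\qquad M=(2p+2)d\mu^{-1}\ln L,\qquad\rho=e^{-\mu M},
$$

so that $\rho\ell^d\to0$. A site is *deep* if $u_i>M$, and *shallow* otherwise. It is *free* if $i,i+\mathbf e,\dots,i+\ell\mathbf e$ are all shallow.

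**Conductances.** The conductances $\sigma_{ij}=\pi_i\nu_{ij}$ are symmetric. With $C_1=C_*+f$, Eq. (3) gives

$$
c\,e^{-\Phi(|u_i-u_j|+C_1)}\le\frac{\sigma_{ij}}{e^{fx_i+\min(u_i,u_j)}}\le C\,e^{-\Phi((|u_i-u_j|-C_1)^+)} . \tag{A1}
$$

Let $\sigma_n$ be the conductance between $i+n\mathbf e$ and $i+(n+1)\mathbf e$. For every $i$ and $n\ge\ell$,

$$
\sigma_n\ge e^{f(x_i+n)-CL^{2p}}\ge e^{f(x_i+3n/4)}. \tag{A2}
$$

A bond between shallow sites has $\sigma_{ij}\gtrsim e^{fx_i}$. Hence

$$
\sum_{n\ge0}e^{fn/2}/\sigma_n\lesssim e^{-fx_i}\qquad\text{for free }i. \tag{A3}
$$

Let $R_i$ be the effective resistance from $i$ to infinity, which is finite by Eq. (A2). We use these standard facts [15]:

- $E_jJ_\infty(i)=\pi_i\,g(j,i)$, where $g$ is symmetric and $g(j,i)=P_j(\tau_i<\infty)R_i\le\min(R_i,R_j)$.
- $R_i$ is at most the resistance of any path from $i$ to infinity.
- $1/R_i$ is at most the total conductance of the bonds leaving any finite set that contains $i$.

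They also hold for the walk stopped on leaving a finite set, with infinity replaced by the complement of that set. Since $E_jJ_t(i)\le tP_j(\tau_i<\infty)$, the first fact gives

$$
E_jJ_t(i)\le R_j\min(\pi_i,\,t/R_i). \tag{A4}
$$

**Independence.** For a finite set $B$, let $\bar B$ be $B$ together with its neighbors. The rates used before $\tau_{\bar B}$ do not involve the depths in $B$. Therefore:

> (I) The depths in $B$ are independent of the pair formed by the path up to $\tau_{\bar B}$ and the depths outside $B$.

Let $\hat t$ be either $t$, or the minimum of $t$ and the first time that $x$ reaches a given level. Let $\mathcal N(\hat t)=\sum_i\mathbb P(\tau_i\le\hat t)$ be the mean number of visited sites.

A carrier that visits $i$ has reached the set formed by $i$, $i+n\mathbf e$ and the neighbors of $i+n\mathbf e$. This set has at most $2d+2$ sites. By (I), reaching it by time $\hat t$ is independent of $u_{i+n\mathbf e}$. Thus, for each $n\ge0$,

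$$
\sum_i\mathbb P(\tau_i\le\hat t,\ i+n\mathbf e\text{ is deep})\le(2d+2)\rho\,\mathcal N(\hat t). \tag{A5}
$$

### 2. The optimal staircase

Write $\psi(z)=z+\Phi(z)$.

**Lemma 1.** *The function $Z_*$ is nondecreasing, with Lipschitz constant at most $(1-\mu)^+$. If $\delta_n\ge0$ and $\delta_1+\dots+\delta_n+\Phi(\delta_n)\le L$ for all $n\le k$, then $\sum_{n\le k}(1-n\mu)\delta_n\le Z_*(L)$.*

*Proof.* Assume $k\ge1$, since otherwise $Z_*=0$. As $\Phi$ is nondecreasing, both $\psi^{-1}$ and $\chi(y)=y-\psi^{-1}(y)$ are nondecreasing and 1-Lipschitz.

Denote partial sums by $\bar\Delta_n$ and $\bar\delta_n$. Equation (5) says that $L-\bar\Delta_n=\chi(L-\bar\Delta_{n-1})$. Thus $L-\bar\Delta_n$ is the $n$th iterate of $\chi$ at $L$, and $\bar\Delta_n$ is nondecreasing and 1-Lipschitz in $L$.

The constraints say that $L-\bar\delta_n\ge\chi(L-\bar\delta_{n-1})$, so $\bar\delta_n\le\bar\Delta_n$ by induction. Both claims now follow from

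$$
\sum_{n\le k}(1-n\mu)\delta_n=\mu\sum_{n<k}\bar\delta_n+(1-k\mu)\bar\delta_k ,
$$

whose coefficients are positive and sum to $1-\mu$. ∎

### 3. Displacement and the number of visited sites

**Lemma 2.** *Outside a negligible event, $x(s)\ge x^*(s)-CL^2$ for all $s\le t$. Moreover, $\mathcal N(\hat t)\lesssim\langle x(\hat t)\rangle+CL^2$.*

*Proof.* Let $\varphi$ be a finitely supported function on the lattice. For a free site $i$, write $\varphi(i)$ as a telescoping sum along the ray from $i$. The Cauchy–Schwarz inequality and Eq. (A3) give

$$
\pi_i\varphi(i)^2\lesssim\sum_{n\ge0}e^{-fn/2}\sigma_n\big[\varphi(i+n\mathbf e)-\varphi(i+(n+1)\mathbf e)\big]^2 .
$$

Summing over free sites, we obtain a deterministic $\eta\le1$, with $\eta\gtrsim1$, such that

$$
\eta\sum_{i\text{ free}}\pi_i\varphi(i)^2\le\sum_{\text{bonds}}\sigma_{ij}[\varphi(i)-\varphi(j)]^2 .
$$

The generator $\mathcal L$ of the walk is bounded and self-adjoint in the norm $\sum_i\pi_i\varphi(i)^2$. The last inequality says that $\mathcal L+\eta\mathbf 1_{\rm free}\le0$, so the semigroup of this operator is a contraction.

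Let $S(s)$ be the time spent on free sites up to time $s$. The Feynman–Kac formula gives

$$
E_i\big[e^{\eta S(s)};\ \text{at }j\text{ at time }s\big]\le(\pi_j/\pi_i)^{1/2}\le e^{L^2/2+f(x_j-x_i)/2}.
$$

Multiply by $e^{-f(x_j-x_i)/2}$ and sum over the $O(t^{2d})$ sites $j$ within distance $t^2$ of the origin. Apply Markov's inequality to every pair of integer times up to $t$, and use the bound of $L^2$ hops per unit interval. Outside a negligible event, this gives

$$
x(s')-x(s)\ge\frac{2\eta}{f}[S(s')-S(s)]-CL^2\qquad(0\le s\le s'\le t). \tag{A6}
$$

The first claim follows, and so does $\langle S(\hat t)\rangle\lesssim\langle x(\hat t)\rangle+CL^2$.

Summing Eq. (A5) over $0\le n\le\ell$ shows that non-free sites contribute at most half of $\mathcal N(\hat t)$. The number of visited free sites is at most one plus the number of hops out of free sites. The mean number of such hops is at most $2d\langle S(\hat t)\rangle$. Hence $\mathcal N(\hat t)\le2+4d\langle S(\hat t)\rangle$. ∎

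### 4. Upper bound on the time spent in traps

**Lemma 3.** $\langle\hat t\rangle\lesssim e^{Z_1}+e^{Z}\mathcal N(\hat t)$.

*Proof.* Let $Q_i$ be the cube of radius $2\ell$ about $i$. We first bound $E_jJ_t(i)$ by functions of the depths in $Q_i$ alone.

*Step 1: any dimension and any starting site.* Let $v$ be the largest depth in $Q_i$. Bounding $R_i$ by the resistance of the ray from $i$, Eqs. (A1) and (A2) give $\pi_iR_i\le Ce^{\psi(v+C_1)}$.

For all $z\ge0$ we have $\min(L,\psi(z))\le Z_1+\mu z$. For $z\le\Delta_1$ this follows from the convexity of $\psi(z)-\mu z$, and for $z>\Delta_1$ it is immediate. Therefore

$$
E_jJ_t(i)\le\min(t,\pi_iR_i)\le Ce^{Z_1+\mu v}. \tag{A7}
$$

The mean of the right side is $\lesssim e^{Z_1}$, because $\langle e^{\mu v}\rangle\le|Q_i|(1+\mu L^2)$.

*Step 2: $d\ge2$ and $j\notin Q_i$.* Let $N$ be the number of deep sites in $Q_i$, and let $V$ be the sum of the $k+1$ largest depths in $Q_i$. We claim that

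$$
E_jJ_t(i)\lesssim e^{Z_*(L)+4fN+\mu V}. \tag{A8}
$$

If $2N+1>\ell$, the right side exceeds $t$ and there is nothing to prove.

Otherwise, for $r=1,\dots,2N+1$, consider the surface $\Sigma_r$ of the cube of radius $r$ about $i$. Attach to it the segment of length $\ell$ that leaves the corner $i+r(1,\dots,1)$ in the direction $\mathbf e$. The surfaces are mutually disjoint. So are the segments, since $d\ge2$. A deep site thus spoils at most two values of $r$, and for some $r$ both the surface and the segment are shallow.

The carrier must cross this $\Sigma_r$ to reach $i$. By the Markov property, we may assume $j\in\Sigma_r$. The surface is connected and its corner is free, so Eq. (A3) gives

$$
R_j\lesssim e^{-f(x_i-r)}. \tag{A9}
$$

List the sites of $Q_i$ by decreasing depth, and discard those that precede $i$. Raise every listed depth below $M$ to $M$, and continue the list with the value $M$. Call the result $v_1\ge v_2\ge\cdots$, so that $v_1=\max(u_i,M)$. Put

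$$
\delta_n=v_n-v_{n+1},\qquad\delta_n'=(\delta_n-C_1)^+ .
$$

Suppose $\delta_n>0$. The set of sites enclosed by $\Sigma_r$ with depth at least $v_n$ contains $i$. Every bond leaving this set ends at a depth of at most $v_{n+1}$. By Eq. (A1),

$$
1/R_i\lesssim\exp\big[f(x_i+r)+v_{n+1}-\Phi(\delta_n')\big]. \tag{A10}
$$

Let $L'$ be the largest of $L$ and the numbers $\delta_1+\dots+\delta_n+\Phi(\delta'_n)$ with $n\le k$. An index with $\delta_n=0$ cannot increase this maximum. Since $v_{n+1}=v_1-\delta_1-\dots-\delta_n$, Eqs. (A4), (A9) and (A10) yield

$$
E_jJ_t(i)\lesssim e^{2fr+v_1+L-L'}. \tag{A11}
$$

Now use the identity

$$
v_1=\mu\sum_{n\le k+1}v_n+\sum_{n\le k}(1-n\mu)\delta_n+[1-(k+1)\mu]\,v_{k+1}.
$$

The first term is at most $\mu V+\mu(k+1)M$, and the last is nonpositive. The $\delta'_n$ satisfy the constraints of Lemma 1 with $L'$ in place of $L$. The middle term is therefore at most

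$$
Z_*(L')+kC_1\le Z_*(L)+L'-L+kC_1 .
$$

Inserting these bounds and $r\le2N+1$ in Eq. (A11) proves Eq. (A8).

Summing over the possible positions of the $k+1$ deepest sites gives

$$
\langle e^{4fN+\mu V}\rangle\le\big[|Q_i|\,e^{4f}(1+\mu L^2)\big]^{k+1}(1+\rho e^{4f})^{|Q_i|}\lesssim1 .
$$

Thus the right side of Eq. (A8) has mean $\lesssim e^{Z_*}$.

*Step 3: summation.* We have $\hat t=\sum_iJ_{\hat t}(i)$. By Step 1, the sites with $0\in Q_i$ contribute $\lesssim e^{Z_1}$ to the mean.

For any other $i$, apply the Markov property at $\tau_{\bar Q_i}$, when the carrier is still outside $Q_i$. Use Eq. (A7) if $d=1$ and Eq. (A8) if $d\ge2$. By (I),

$$
\langle J_{\hat t}(i)\rangle\lesssim e^Z\,\mathbb P(\tau_{\bar Q_i}\le\hat t).
$$

These probabilities sum to at most $|\bar Q_0|\,\mathcal N(\hat t)$. ∎

### 5. Upper bound on the displacement

**Lemma 4.** $\langle x^*(t)\rangle\lesssim te^{-Z}$.

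*Proof.* The bound $\langle x^*(t)\rangle\le t$ settles the case $Z=0$.

*Case $d=1$.* Call an even site $i\ge0$ *blocking* if $u_i\ge\Delta_1+C_0$ and $u_{i+1}\le1$. For a large constant $C_0$, Eq. (A1) gives $\nu_{i,i+1}\le e^{-\psi(\Delta_1)}=1/t$ at such a site. Even sites are blocking independently, with probability $q\ge ce^{-\mu\Delta_1}$.

In every sample, the number of forward hops from blocking sites up to time $t$ is stochastically dominated by a Poisson variable of mean one. With $m$ such hops, the carrier cannot pass the $(m+1)$th blocking site. The mean position of that site is at most $2(m+1)/q$. Hence

$$
\langle x^*(t)\rangle\le4/q, \tag{A12}
$$

which proves the claim.

*Case $d\ge2$, $k\ge1$.* Take a constant $C_0\ge1+C_1$, and put

$$
\delta_n=(\Delta_n-C_0)^+,\qquad h_n=\delta_n+\dots+\delta_k .
$$

Let $B_i$ be the cube of radius $k+1$ about $i$, and let $i_n=i+(n-1)\mathbf e$. We say that $B_i$ contains a *staircase* if $u_{i_n}\in[h_n,h_n+1]$ for $n\le k$ and all other depths in $B_i$ are at most 1. This has probability at least $c\,e^{-\mu\sum n\delta_n}$.

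Suppose there is a staircase, and start the carrier at $i$. Bound resistances by that of the path $i_1,\dots,i_{k+1}$. By Eqs. (A1) and (5), the mean time to leave $\{i_1,\dots,i_k\}$ is at most

$$
\sum_{m,n\le k}\frac{\pi_{i_m}}{\sigma_{i_ni_{n+1}}}\le C\max_{n\le k}e^{\delta_1+\dots+\delta_n+\Phi(\delta_n+1+C_1)}\le Cte^{-C_0},
$$

where $C$ does not depend on $C_0$. Fix $C_0$ so that this is at most $t/4$. The carrier then leaves by time $t/2$ with probability at least $1/2$.

Let $j$ be a shallow site of $\bar B_i\setminus B_i$. Since $d\ge2$, the exit site is joined to $j$ by a shallow path of bounded length. Each rate on this path is $\gtrsim1$, and total rates are at most $2d$. With probability $\gtrsim1$, the carrier therefore follows the path within unit time and then stays at $j$ for unit time. So $E_iJ_t(j)\gtrsim1$, and detailed balance gives

$$
E_jJ_t(i)=\frac{\pi_i}{\pi_j}E_iJ_t(j)\gtrsim e^{h_1}.
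$$

For $0\notin B_i$, let $\mathcal A_i$ be the event that the carrier first reaches $\bar B_i$ by time $t$ and at a shallow site. By (I) and the Markov property,

$$
\langle J_{2t}(i)\rangle\gtrsim e^{h_1-\mu\sum n\delta_n}\,\mathbb P(\mathcal A_i)\gtrsim e^{Z_*}\,\mathbb P(\mathcal A_i).
$$

If $i$ is visited by time $t$ and $\mathcal A_i$ fails, then a deep site of $\bar B_i$ has been visited. Equation (A5) with $n=0$ thus gives

$$
\sum_{i:\,0\notin B_i}\mathbb P(\mathcal A_i)\ge(1-C\rho)\,\mathcal N(t)-C .
$$

Since $\sum_iJ_{2t}(i)=2t$, we obtain $\langle x^*(t)\rangle\le\mathcal N(t)\lesssim te^{-Z_*}$. ∎

### 6. Completion of the proof

Put $Y=te^{-Z}$. We have $\Delta_1\ge cL^{1/p}$ by Eq. (3), and $Z_*\le(1-\mu)^+L$ by Lemma 1. Hence both $e^{Z_1}/t$ and $L^2/Y$ are at most $e^{-cL^{1/p}}$.

Lemmas 2 and 3 give

$$
\frac{\langle\hat t\rangle}{t}\lesssim e^{-cL^{1/p}}+\frac{\langle x(\hat t)\rangle+CL^2}{Y}. \tag{A13}
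$$

The choice $\hat t=t$ yields $\langle x(t)\rangle\gtrsim Y$. Together with Lemma 4, this proves Eq. (7).

For the almost sure statement, stop the carrier at the level $m=\lceil Ye^{-A(\ln L)^p}\rceil$, where $A$ is a large constant. Then $x(\hat t)\le m$, and $\hat t=t$ whenever $x^*(t)<m$. Equation (A13) gives $\mathbb P(x^*(t)<m)\le L^{-2}$. Lemma 4 and Markov's inequality give $\mathbb P(x^*(t)>Ye^{A(\ln L)^p})\le L^{-2}$.

These bounds hold for the original depths up to negligible errors, and they are summable along $t=e,e^2,e^3,\dots$. We apply the Borel–Cantelli lemma along this sequence. Since $x^*$ is monotone and $\ln Y$ is Lipschitz in $L$, Eq. (7) follows for $\ln x^*(t)$ at all large times.

The exceptional events of Lemma 2 are summable along the same sequence. Hence $x^*(t)-x(t)=O(L^2)$ almost surely, and Eq. (7) holds for $\ln x(t)$. ∎

## Appendix B: Derivation of Eq. (9)

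Here the depths are not truncated, and constants depend only on $\mu$. Put $Y=\min(t,e^{\mu f}t^\mu)$.

For the upper bound, call an even site $i\ge0$ blocking if $u_i-u_{i+1}\ge f+L$. Its forward rate is at most $1/t$, and it occurs with probability $q=\frac12e^{-\mu f}t^{-\mu}$. The argument for Eq. (A12), together with $\langle x^*(t)\rangle\le t$, gives $\langle x^*(t)\rangle\le8Y$.

For the lower bound, note that $\sigma_{j,j+1}=\min(\pi_j,\pi_{j+1})$ and $\pi_j\ge e^{fj}$. Since $f\ge1$,

$$
R_i\le\frac1{\pi_i}+2\sum_{j>i}e^{-fj}\le\frac1{\pi_i}+4e^{-f(i+1)} .
$$

Using $E_0J_\infty(i)\le\pi_i\min(R_0,R_i)$, we obtain

$$
E_0J_\infty(i)\le
\begin{cases}
1+4e^{u_i-f}, & i\ge0,\\
3e^{u_i-f|i|}, & i<0 .
\end{cases}
$$

Equation (1) gives $\langle\min(t,Ae^{u_i})\rangle\le A^\mu t^{1-\mu}/(1-\mu)$ for any $A>0$. Summing over the sites $i<m$, for an integer $m\ge1$, we find

$$
\langle\min(\tau_m,t)\rangle\le m+C(m+1)e^{-\mu f}t^{1-\mu}\le C'mt/Y .
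$$

Take $m=\lfloor Y/2C'\rfloor$. If $m\ge1$, Markov's inequality gives $\mathbb P(\tau_m\le t)\ge1/2$. In all cases, $\langle x^*(t)\rangle\ge m/2\ge Y/4C'-1$. ∎
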